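\documentclass[11pt]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[textwidth=16cm,textheight=22cm,centering]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\def\reg{\operatorname{reg}}
\def\mfr{{\mathfrak m}}
\def\wbf{{\mathbf w}}
\def\Zset{{\mathbb Z}}
\def\Nset{{\mathbb N}}
\def\Iset{{\mathbb I}}
\title{\textsc{Short proofs of bounds on Castelnuovo--Mumford regularity of monomial curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $C$ be the monomial curve given by coprime integers $0=a_0<a_1<\cdots<a_k=d$. Hoa and Tien (2026) bounded its regularity by a quantity of order $d/k$ under two conditions on the residues of the $a_i$. We give a short, self-contained proof of a sharper bound, in a form valid for every monomial curve. One estimate treats both local cohomology modules, and no Frobenius number is needed. Their description of the first local cohomology module follows in a few lines. In a separate section we prove L'vovsky's bound combinatorially, for curves and for sumsets, and show that only adjacent gaps matter.
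\end{abstract}

\section{Introduction}

Let $A=\{0=a_0<a_1<\cdots<a_k=d\}$, $k\ge2$, be a set of coprime integers. The coordinate ring of the associated projective monomial curve over a field $K$ is $R=K[S]$, where $S\subseteq\Nset^2$ is generated by the vectors $(a_i,d-a_i)$. Writing $a_i(R)$ for the top degree of $H^i_\mfr(R)$, we have
$$\reg(R)=\max\{a_1(R)+1,\ a_2(R)+2\}.$$
The numbers $\lambda_i=a_i-a_{i-1}-1$ are the gaps of $A$, and $\lambda_{\max},\lambda_{\rm sl}$ denote the two largest. Gruson, Lazarsfeld and Peskine \cite{GLP} proved $\reg(R)\le d-k+1$, and L'vovsky \cite{Lv} improved this to $\reg(R)\le\lambda_{\max}+\lambda_{\rm sl}+1$. Other bounds can be found in \cite{BGGM,HHS,LT}.

Put $\alpha=a_1$ and $\beta=d-a_{k-1}$. Let $p$ and $q$ be the numbers of residues of $A$ modulo $\alpha$ and modulo $\beta$. The main explicit bound of Hoa and Tien \cite[Theorem 4.13]{HT} says that if $p=q=k$, then
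\begin{equation}\label{EHT}
a_1(R)<N\quad\text{and}\quad\reg(R)\le N+1,\qquad\text{where } N=\frac{2d+\lambda_{\max}}{k}\Big(1+\frac{a_{k-1}-a_1}{d}\Big).
\end{equation}
(They require the $a_i$ to be pairwise incongruent modulo $\alpha$ and modulo $\beta$. The congruences $a_0\equiv a_1 \bmod\alpha$ and $a_{k-1}\equiv a_k\bmod\beta$ are unavoidable, and $p=q=k$ is the condition used in their proof.)

Our goal is a simpler proof of (\ref{EHT}). We show in Theorem \ref{Main} that every monomial curve satisfies
$$\max\{a_1(R),a_2(R)\}+2\le\frac{2(d-\alpha)}{p}+\frac{2(d-\beta)}{q}.$$
For $p=q=k$ the right side is $N$ with the term $\lambda_{\max}$ deleted.

The proof in \cite{HT} determines the structure of $H^1_\mfr(R)$ and deduces a bound in terms of degrees of Ap\'ery elements. These degrees are estimated through the largest gap and a Selmer-type bound on Frobenius numbers, which is extracted from a proof of Erd\H os and Graham \cite{EG} based on Kneser's theorem. A separate computation handles $H^2_\mfr(R)$. Selmer's bound had earlier been applied to regularity in \cite[Section 5]{BGGM}.

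We keep the idea of studying Ap\'ery elements modulo $a_1$, and make two changes. First, a pigeonhole argument bounds their degrees directly, without Frobenius numbers or gaps (Lemma \ref{Deg}). Its only input is an inequality of Olson, which we prove in a paragraph. Second, a single element of $S$ in each residue class bounds one coordinate in both local cohomology modules at once (Lemma \ref{Corner}). So neither a structure theorem nor a second computation is required.

The paper is arranged as follows. Section \ref{Apery} bounds the degrees of Ap\'ery elements, and Section \ref{Locoh} treats local cohomology. Their four lemmas make up the whole proof of the main theorem, which opens Section \ref{Breg}. The rest is not needed for that proof. We recover \cite[Theorems 4.4 and 4.6]{HT} and sharpen \cite[Proposition 4.11]{HT} without a case analysis. In Section \ref{Appl} we prove a stronger form of the sumset bound \cite[Proposition 5.9]{HT} without using L'vovsky's theorem. This gives the combinatorial proof of that theorem asked for in \cite{BGGM,HT}.

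\section{Degrees in the Ap\'ery set}\label{Apery}

Intervals $[u,v]$ consist of integers, and $nA$ is the $n$-fold sumset, with $0A=\{0\}$. Set $A_1=A$ and $A_2=d-A$, and let $S_i\subseteq\Nset$ be the semigroup generated by $A_i$. The {\it degree} of $x\in S_i$ is $\delta_i(x)=\min\{n\mid x\in nA_i\}$. The least positive elements of $A_1$ and $A_2$ are $\alpha$ and $\beta$, so
\begin{equation}\label{Etriv}
\delta_1(x)\le x/\alpha,\qquad \delta_2(y)\le y/\beta .
\end{equation}
The {\it Ap\'ery set} of $S_i$ consists of the least elements of $S_i$ in the residue classes modulo $d$.

The first lemma is due to Olson \cite{Ol}, and was applied to the structure of sumsets by Lev \cite{Le}. The proof below uses Dyson's transform and a minimal choice in the manner of Hamidoune \cite{Ha}.

\begin{Lemma}\label{Olson}
Let $B$ generate a finite abelian group $G$, with $0\in B$. Then for all $j\ge1$,
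$$|jB|\ge\min\{|G|,\ (j+1)|B|/2\}.$$
\end{Lemma}

\begin{proof}
We claim that $|U|+|V|\le|G|-|B|/2$ whenever $U,V$ are non-empty and $U+V+B\ne G$. If $j\ge2$ and $jB\neq G$, the claim for $U=(j-1)B$ and $V=-(G\setminus jB)$ gives $|jB|\ge|(j-1)B|+|B|/2$. The lemma then follows by induction.

Among such pairs with a given value of $|U|+|V|$, take one with $|U|$ least, and translate it so that $0\in U$. For $v\in V$, the sets $U\cap(V-v)$ and $V\cup(U+v)$ are non-empty, have total size $|U|+|V|$, and have sum inside $U+V$. Minimality forces $U+v\subseteq V$. Hence $V+L=V$, where $L$ is the subgroup generated by $U$. Choose $z\notin V+B$. Then $z-V$ is disjoint from $B+L$, so $|V|\le|G|-|B+L|$. In particular $L\ne G$, so $B$ meets at least two cosets of $L$, and $|U|\le|L|\le|B+L|/2$. Adding the two inequalities proves the claim.
\end{proof}

\begin{Lemma}\label{Deg}
Every $x$ in the Ap\'ery set of $S_1$ has $\delta_1(x)\le 2d/p$. Every $y$ in the Ap\'ery set of $S_2$ has $\delta_2(y)\le2d/q$.
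\end{Lemma}

\begin{proof}
By symmetry it suffices to treat $x$. Put $n=\lfloor2\alpha/p\rfloor\ge2$. We show that $\delta_1(x)\le nd/\alpha$. By (\ref{Etriv}) we may assume $x>nd$.

Since $np/2>\alpha-p/2$, Lemma \ref{Olson} shows that $(n-1)A$ misses fewer than $p/2$ residues modulo $\alpha$. As $c$ runs over the $p$ residues of $A$, each of $x-c$ and $x-d-c$ therefore falls on a missed residue fewer than $p/2$ times. So there are $c\in A$ and $t,t'\in(n-1)A$ with
$$x-c\equiv t,\qquad x-d\equiv c+t'\pmod\alpha .$$
As $x-c>(n-1)d\ge t$, the first congruence gives $x-c\in t+\Nset\alpha\subseteq S_1$. As $x-d\notin S_1$, the second gives $x-d\le c+t'-\alpha$, whence $x-c\le nd-\alpha$. Thus
$$\delta_1(x)\le1+\delta_1(x-c)\le1+\frac{x-c}{\alpha}\le\frac{nd}{\alpha}.\qedhere$$
\end{proof}

\section{Local cohomology modules}\label{Locoh}

Let $H=\{(x,y)\in\Zset^2\mid d \text{ divides } x+y\}$, graded by $\deg(x,y)=(x+y)/d$. For $z\in S_i$ put $\varphi_i(z)=d\,\delta_i(z)-z$. A point $(x,y)\in H$ of degree $h\ge0$ lies in $S$ exactly when $x\in hA$. Hence, for $(x,y)\in H$ with $x\in S_1$,
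\begin{equation}\label{Ephi}
(x,y)\in S\iff y\ge\varphi_1(x),
\end{equation}
and symmetrically for $\varphi_2$. We call an element of $(H\cap(S_1\times S_2))\setminus S$ a {\it hole}. The next lemma is standard, see \cite{TH,HHS}.

\begin{Lemma}\label{Cech}
As graded vector spaces, $H^1_\mfr(R)$ has a basis indexed by the holes, and $H^2_\mfr(R)$ has a basis indexed by the points $(x,y)\in H$ with $x\notin S_1$ and $y\notin S_2$.
\end{Lemma}

\begin{proof}
The monomials with exponents $(0,d)$ and $(d,0)$ form a system of parameters of $R$. Their \v Cech complex is
$$0\to K[S]\to K[H\cap(S_1\times\Zset)]\oplus K[H\cap(\Zset\times S_2)]\to K[H]\to0 .$$
Consider its component in multidegree $(x,y)\in H$. If neither of the conditions $x\in S_1$, $y\in S_2$ holds, only the last term is non-zero. If exactly one holds, the component is exact. If both hold, $K^2\to K$ is onto, and its kernel is the image of the first term precisely when $(x,y)\in S$.
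\end{proof}

For $0\le i<d$, let $\omega_i\equiv i$ and $\omega_i'\equiv-i \pmod d$ be the Ap\'ery elements of $S_1$ and $S_2$, respectively.

\begin{Lemma}\label{Corner}
Suppose that $H^1_\mfr(R)$ or $H^2_\mfr(R)$ is non-zero in multidegree $(x,y)$, with $x\equiv i\bmod d$. Then
$$\deg(x,y)+2\le\frac{\varphi_1(\omega_i)+\varphi_2(\omega_i')}{d}\le\frac{(d-\alpha)\,\delta_1(\omega_i)+(d-\beta)\,\delta_2(\omega_i')}{d}.$$
\end{Lemma}

\begin{proof}
Suppose $y\ge\varphi_1(\omega_i)$, that is, $(\omega_i,y)\in S$. Then $y\in S_2$, which excludes $H^2_\mfr(R)$. Moreover, if $x\in S_1$, then $x\in\omega_i+\Nset d$ and so $(x,y)\in S$. This excludes $H^1_\mfr(R)$. Since $y\equiv\varphi_1(\omega_i)\bmod d$, we conclude that $y\le\varphi_1(\omega_i)-d$. By symmetry $x\le\varphi_2(\omega_i')-d$. Adding gives the first inequality, and (\ref{Etriv}) gives the second.
\end{proof}

\section{Bounding Castelnuovo--Mumford regularity}\label{Breg}

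\begin{Theorem}\label{Main}
For every projective monomial curve,
$$\reg(R)\le\max\{a_1(R),a_2(R)\}+2\le\frac{2(d-\alpha)}{p}+\frac{2(d-\beta)}{q}.$$
If $p=q=k$, the right side equals $\frac{2d}{k}\big(1+\frac{a_{k-1}-a_1}{d}\big)\le N$. In particular, {\rm(\ref{EHT})} holds.
\end{Theorem}

\begin{proof}
Insert the bounds of Lemma \ref{Deg} into Lemma \ref{Corner}. For the second statement, note that $(d-\alpha)+(d-\beta)=d+a_{k-1}-a_1$.
\end{proof}

The structure theorem and the general bounds \cite[Theorems 4.4 and 4.6]{HT} can also be read off from Section \ref{Locoh}. Put $\wbf_i=(\omega_i,\omega_i')$ and
$$\Iset=\{i\mid\wbf_i\notin S\}=\{i\mid\delta_1(\omega_i)>\deg\wbf_i\}.$$

\begin{Corollary}[Hoa--Tien]\label{Struct}
A basis of $H^1_\mfr(R)$ is indexed by the points $\wbf_i+(n_1d,n_2d)$ with
$$i\in\Iset,\qquad0\le n_1<\delta_2(\omega_i')-\deg\wbf_i,\qquad0\le n_2<\delta_1(\omega_i+n_1d)-\deg\wbf_i-n_1,$$
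and these ranges for $n_1,n_2$ are never empty. If $\Iset\ne\emptyset$, then, with maxima over $i\in\Iset$,
\begin{align*}
\max\{\delta_1(\omega_i),\delta_2(\omega_i')\}-1\le a_1(R)&\le\max\{\delta_1(\omega_i)+\delta_2(\omega_i')-\deg\wbf_i\}-2\\
&\le\Big\lfloor\Big(1-\frac{a_1}{d}\Big)\max\delta_1(\omega_i)+\frac{a_{k-1}}{d}\max\delta_2(\omega_i')\Big\rfloor-2.
\end{align*}
\end{Corollary}

\begin{proof}
By (\ref{Ephi}), a point $(x,y)=\wbf_i+(n_1d,n_2d)$ is a hole if and only if $x\ge\omega_i$ and $\omega_i'\le y<\varphi_1(x)$. Given $x\ge\omega_i$, such a $y$ exists if and only if $(x,\omega_i')\notin S$, that is, $x<\varphi_2(\omega_i')$. Such an $x$ exists if and only if $i\in\Iset$. These are the stated ranges. For $i\in\Iset$, the holes $(\omega_i,\varphi_1(\omega_i)-d)$ and $(\varphi_2(\omega_i')-d,\omega_i')$ give the lower bound. The upper bounds are the two inequalities of Lemma \ref{Corner}.
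\end{proof}

Now write $A=\bigsqcup_{j=0}^r[b_{2j},b_{2j+1}]$ as a union of maximal intervals in increasing order. The next result is \cite[Proposition 4.11]{HT} with the non-negative terms involving $\lambda_{\rm sl}$ removed. We argue by adding intervals, as in \cite{HHS,LT}.

\begin{Proposition}\label{Block}
Assume that $r\ge2$, $b_1=0$, $b_{2r}<d$ and $b_5-b_4+1\ge b_2$. Then
$$\reg(R)\le2+\Big\lfloor\frac{\lambda_{\max}}{\min\{b_2,\ d-b_{2r}\}}\Big\rfloor .$$
\end{Proposition}

\begin{proof}
Here $\alpha=b_2$, $S_2=\Nset$, and $S_1$ contains all integers $\ge b_4$. So $a_2(R)\le0$ by Lemma \ref{Cech}.

Let $\epsilon=\min\{\alpha,d-b_{2r}\}$ and $h\ge2+\lfloor\lambda_{\max}/\epsilon\rfloor$. We must show that no hole has degree $h$. The sets
$$[b_4,b_4+\alpha-1]+(h-2-j)\{0,\alpha\}+j[b_{2r},d]\quad(0\le j\le h-2)\qquad\text{and}\qquad(h-1)[b_{2r},d]$$
are intervals in $(h-1)A$ with at least $(h-1)\epsilon>\lambda_{\max}$ elements. Adding $A$ to any of them therefore gives an interval. They contain $b_4+jd$ and $(h-1)d$, respectively, so $[b_4,hd]\subseteq hA$.

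A hole $(x,y)$ of degree $h$ thus has $x<b_4$ and $\delta_1(x)>h$. In a shortest representation of $x$, the sum of two terms is not in $A$, so it exceeds $b_3$. Then $x\ge b_3+1+(h-1)\alpha>b_3+1+\lambda_{\max}\ge b_4$, a contradiction.
\end{proof}

\section{Sumsets and examples}\label{Appl}

Let $F_i$ be the largest integer outside $S_i$, and let $C_i=\{x\in S_i\mid x<F_i\}$. Nathanson \cite{Na} proved that for all large $h$,
\begin{equation}\label{ENa}
hA=C_1\sqcup[F_1+1,\ hd-F_2-1]\sqcup(hd-C_2).
\end{equation}
The least value from which this holds is the {\it sumsets regularity} $\sigma(A)$ of \cite{GS}. Granville and Walker \cite{GW} obtained the threshold $d-k+1$, see also \cite{Le}. Hoa and Tien deduced $\sigma(A)\le\lambda_{\max}+\lambda_{\rm sl}+1$ from L'vovsky's theorem. We prove both of the latter results directly, in a stronger form.

\begin{Theorem}\label{Adj}
Let $\Lambda=1+\max_{1\le i<k}(\lambda_i+\lambda_{i+1})$. Then $\reg(R)\le\Lambda$ and $\sigma(A)\le\Lambda$.
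\end{Theorem}

The closest combinatorial result we know is that of Thomas \cite{Th}, who proved L'vovsky's bound for the degrees of the generators of the ideal of the curve. The graph below is modelled on the linear presentation matrix in the method of \cite{GLP,Lv}.

Fix $h\ge\Lambda$ and put $g_i=a_i-a_{i-1}$, so that $g_i+g_{i+1}\le h+1$ and $g_i\le h$. Define a multigraph $\Gamma$ on $V=[0,h-1]$ as follows. Whenever $v,v+g_i\in V$, join them by an edge of {\it type} $i$ and {\it weight}
$$v+a_i=(v+g_i)+a_{i-1}.$$
Thus the weight of an edge minus either of its ends lies in $A$. The first lemma is a form of the periodicity theorem of Fine and Wilf \cite{FW}.

\begin{Lemma}\label{Conn}
Two vertices congruent modulo $\gcd(g_1,\ldots,g_i)$ are joined by a path whose edges have types at most $i$. In particular, $\Gamma$ is connected.
\end{Lemma}

\begin{proof}
The case $i=1$ is clear. Let $i\ge2$ and $g=\min\{g_1,\ldots,g_i\}$, and use only edges of types at most $i$. Each class modulo $g$ in $V$ is non-empty and connected. Every $j\in[1,i]$ has a neighbour in $[1,i]$, so $g+g_j\le h+1$. Hence an edge joins the classes of $v$ and $v+g_j$ for $0\le v\le g-2$. The classes of $g-1$ and $g-1+g_j$ are then connected too, by going round the rest of their cycle under translation by $g_j$. So we can move between classes by any of $\pm g_1,\ldots,\pm g_i$.
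\end{proof}

For a spanning tree $T$ of $\Gamma$, let $w(T)$ be its total weight minus $\sum_{v\in V}v$. Let $J$ be the union over all $T$ of the intervals $w(T)+[0,d+h-1]$.

\begin{Lemma}\label{Trees}
The set $J$ is an interval contained in $hA$. The corresponding interval for $d-A$ is $hd-J$.
\end{Lemma}

\begin{proof}
Root $T$ at any $\rho\in V$, and subtract from the weight of each edge its end farther from $\rho$. This gives $h-1$ elements of $A$ with sum $w(T)+\rho$. Hence $hA$ contains $w(T)+V+A=w(T)+[0,d+h-1]$.

Any two spanning trees are linked by exchanges of one edge at a time. All weights lie in $[0,d+h-1]$, so the intervals of consecutive trees overlap. Thus $J$ is an interval.

Finally, $v\mapsto h-1-v$ maps $\Gamma$ onto the graph of $d-A$ and replaces each weight $z$ by $d+h-1-z$. It therefore replaces $w(T)$ by $hd-(w(T)+d+h-1)$.
\end{proof}

\begin{Lemma}\label{Light}
If $x\in S_1\setminus hA$, then $x\ge\min J$.
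\end{Lemma}

\begin{proof}
Write $x$ as a sum of $\delta_1(x)>h$ elements of $A$ with the largest possible sum of squares. Select $h$ of the terms, $0<c_0\le\cdots\le c_{h-1}$, and put $z_v=v+c_v$. The $z_v$ increase strictly. It suffices to find a spanning tree $T$ of total weight at most $\sum_vz_v$, for then $w(T)\le\sum_vc_v\le x$.

If $c_v=a_i<d$ and one of $v+g_i$, $v-g_{i+1}$ lies in $V$, choose one that does and call it $\pi(v)$. An edge of weight $z_v$ joins $v$ to $\pi(v)$. The partial map $\pi$ has no cycle. Indeed, replacing $c_v=z_v-v$ by $z_v-\pi(v)\in A$ along a cycle would preserve the sum, and would change the sum of squares by $2\sum z_v(v-\pi(v))$. This is positive by the rearrangement inequality.

So the chosen edges form a forest. Each component has exactly one {\it root}, the vertex where $\pi$ is undefined. Let $\rho$ be the least root. We attach the component of every other root $v$ at a cost of at most $z_v$.

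If $v$ is a root with $c_v=a_i<d$, then $h\le v+g_i\le g_{i+1}-1+g_i\le h$. So $v=h-g_i$ and $z_v=h+a_{i-1}$. If also $v\ne\rho$, then $c_\rho\le c_v$, and likewise $\rho=h-g_j$ for some $j\le i$. By Lemma \ref{Conn}, $v$ is joined to $\rho$ by a path $P_v$ whose edges have weights at most $h-1+a_{i-1}<z_v$. For each such $v$, add a temporary edge of weight $z_v$ from $v$ to $\rho$.

Each component not yet joined to $\rho$ has a root $v$ with $c_v=d$. Its other vertices $u$ have $c_u<d$, so $u<v$. Hence every edge of $\Gamma$ meeting it has weight at most $v+d=z_v$. Since $\Gamma$ is connected, we can attach these components one at a time to the component of $\rho$.

We now have a tree of total weight at most $\sum_vz_v$. Delete the temporary edges one at a time, each time reconnecting the two pieces by an edge of the corresponding path $P_v$. This only lowers the weight.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Adj}]
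Let $(x,y)$ be a hole of degree $h\ge\Lambda$. Lemma \ref{Light}, applied to $A$ and to $d-A$, gives $x\ge\min J$ and $hd-x=y\ge hd-\max J$. So $x\in J\subseteq hA$, a contradiction. Hence $a_1(R)\le\Lambda-1$, and $hA=\{x\in S_1\mid hd-x\in S_2\}$ for $h\ge\Lambda$.

The intervals $J\subseteq S_1$ and $hd-J\subseteq S_2$ have more than $d$ elements. So $F_1<\min J$ and $F_2<hd-\max J$, which yields (\ref{ENa}). It also yields $F_1+F_2<(h-1)d$. Taking $h=\Lambda$ and using Lemma \ref{Cech}, we get $a_2(R)\le\Lambda-2$.
\end{proof}

Neither of Theorems \ref{Main} and \ref{Adj} contains the other.

\begin{Example}{\rm
Let $k\ge3$ and $A=\{0\}\cup[2k-2,3k-4]\cup\{6k-7\}$. Then $\alpha=2k-2$, $\beta=3k-3$ and $p=q=k$. Theorem \ref{Main} gives $\reg(R)\le14-18/k$. The bound $N+1$ in (\ref{EHT}) tends to $37/2$ as $k$ grows, while $\Lambda=3k-3$.}
\end{Example}

\begin{Example}{\rm
Let $g\ge2$ and $A=\{0,1,g+1,g+2,2g+2,2g+3\}$. Then $S_1=S_2=\Nset$ and $\delta_1(g)=g$, so there is a hole of degree $g-1$. Hence $\reg(R)=\Lambda=g$. L'vovsky's bound is $2g-1$, and Theorem \ref{Main} gives $8g+8$.}
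\end{Example}

\begin{thebibliography}{BGGM}
\bibitem[BGGM]{BGGM} I. Bermejo, E. Garc\'ia-Llorente, I. Garc\'ia-Marco and M. Morales, {\it Noether resolutions in dimension $2$}, arXiv:1704.01777.
\bibitem[EG]{EG} P. Erd\H os and R. L. Graham, {\it On a linear diophantine problem of Frobenius}, Acta Arith. 21 (1972), 399--408.
\bibitem[FW]{FW} N. J. Fine and H. S. Wilf, {\it Uniqueness theorems for periodic functions}, Proc. Amer. Math. Soc. 16 (1965), 109--114.
\bibitem[GS]{GS} P. Gimenez and M. Gonz\'alez-S\'anchez, {\it Castelnuovo--Mumford regularity of projective monomial curves via sumsets}, arXiv:2304.10989.
\bibitem[GW]{GW} A. Granville and A. Walker, {\it A tight structure theorem for sumsets}, arXiv:2006.01041.
\bibitem[GLP]{GLP} L. Gruson, R. Lazarsfeld and C. Peskine, {\it On a theorem of Castelnuovo, and the equations defining space curves}, Invent. Math. 72 (1983), 491--506.
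\bibitem[Ha]{Ha} Y. O. Hamidoune, {\it On the connectivity of Cayley digraphs}, European J. Combin. 5 (1984), 309--312.
\bibitem[HHS]{HHS} M. Hellus, L. T. Hoa and J. St\"uckrad, {\it Castelnuovo--Mumford regularity and reduction number of smooth monomial curves}, arXiv:0710.4376.
\bibitem[HT]{HT} L. T. Hoa and D. Q. Tien, {\it New bounds on Castelnuovo--Mumford regularity of monomial curves and application to sumsets}, arXiv:2604.20189.
\bibitem[LT]{LT} T. T. G. Lam and N. V. Trung, {\it Buchsbaumness and Castelnuovo--Mumford regularity of non-smooth monomial curves}, arXiv:2105.09190.
\bibitem[Le]{Le} V. F. Lev, {\it The structure of higher sumsets}, arXiv:2110.03554.
\bibitem[Lv]{Lv} S. L'vovsky, {\it On inflection points, monomial curves, and hypersurfaces containing projective curves}, Math. Ann. 306 (1996), 719--735.
\bibitem[Na]{Na} M. B. Nathanson, {\it Sums of finite sets of integers}, Amer. Math. Monthly 79 (1972), 1010--1012.
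\bibitem[Ol]{Ol} J. E. Olson, {\it On the sum of two sets in a group}, J. Number Theory 18 (1984), 110--120.
\bibitem[Th]{Th} H. Thomas, {\it Bounding the degrees of generators of a homogeneous dimension $2$ toric ideal}, arXiv:math/0204254.
\bibitem[TH]{TH} N. V. Trung and L. T. Hoa, {\it Affine semigroups and Cohen--Macaulay rings generated by monomials}, Trans. Amer. Math. Soc. 298 (1986), 145--167.
\end{thebibliography}

\end{document}
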